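\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathrm{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ii}{\mathrm{i}}

\title{Minimax rates for the penalized EM algorithm in high-dimensional mixture linear regression with any number of mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The group lasso penalized EM algorithm fits a mixture of sparse linear regressions using all $n$ observations in every iteration. With $s$ relevant predictors out of $p$, Wang, Zhang and Mai bounded its error by a multiple of $\log n\sqrt{s\log p/n}$. They assumed two well separated mixtures, bounded coefficients, Gaussian predictors and a known error variance $\sigma^2$. We prove that, from a good initial value, the algorithm converges linearly to the minimax accuracy $\sigma\sqrt{s\log(ep/s)/n}$. This holds for every fixed number $K$ of mixtures and every signal-to-noise ratio bounded away from zero. The coefficients may be unbounded, the predictors non-Gaussian and the variance unknown. Our bounds also allow $K$ to grow. For balanced mixtures, the algorithm attains the minimax rate of the problem with observed labels once the signal-to-noise ratio exceeds a constant multiple of $K$. A lower bound shows that the order of this threshold cannot be reduced for any estimator.
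\end{abstract}

\section{Introduction}
Let $Y\in\RR$ be a response and $X\in\RR^p$ a vector of predictors. In mixture linear regression, an unobserved label $W\in\{1,\dots,K\}$, $K\ge2$, selects one of $K$ linear models:
\begin{equation}\label{model}
Y=X^T\beta_W^*+\sigma_*\epsilon,\qquad \PP(W=k)=\omega_k^*>0,\qquad \epsilon\sim N(0,1).
\end{equation}
Here $X$, $W$ and $\epsilon$ are independent and $\sigma_*>0$. The dimension $p$ may far exceed the sample size $n$. We assume that the $p\times K$ matrix $B^*=(\beta_1^*,\dots,\beta_K^*)$ has at most $s$ nonzero rows, where $1\le s\le p$.

The usual tool for fitting \eqref{model} is the EM algorithm (Dempster et al., 1977). Its finite-sample theory starts with Balakrishnan et al.\ (2017), and is most complete for two symmetric mixtures in low dimensions (Kwon et al., 2021). For general $K$, still in low dimensions, Kwon and Caramanis (2020) proved local convergence when each iteration receives fresh data. For balanced mixtures they require a signal-to-noise ratio of order $K\log^2K$. They asked whether EM converges when this ratio is $o(K)$, whether the order $K$ is sharp, and whether fresh data can be avoided without an error that grows with the distances between the $\beta_k^*$. Outside the EM framework, Cao et al.\ (2026) learn the law of $(X,Y)$ in polynomial time, from a sample of size polynomial in $p$.

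In high dimensions, St\"adler et al.\ (2010) analyzed the global optimum of a penalized likelihood. Wang et al.\ (2015) and Yi and Caramanis (2015) studied the iterates of sparse EM algorithms for two symmetric mixtures. Zhang et al.\ (2020) removed the symmetry and obtained the rate $\sqrt{s\log p\log n/n}$ by splitting the sample across iterations. The closest work to ours is Wang, Zhang and Mai (2024), whose Theorem 1 avoids sample splitting and gives the rate $\log n\sqrt{s\log p/n}$. It assumes $K=2$, Gaussian $X$, known $\sigma_*$, bounded $\|\beta_k^*\|_2$ and a sufficiently large signal-to-noise ratio. Those authors regard the factor $\log n$ as the cost of reusing the data, and they leave $K\ge3$ open.

This article makes three contributions. The first is the exact rate. For fixed $K$, the penalized EM algorithm attains the error $\sigma_*\sqrt{s\log(ep/s)/n}$ as soon as $n\gtrsim s\log(ep/s)$. This rate is optimal even when the labels are observed, so reusing the data costs nothing in order. No bound on $B^*$ is needed, and $\sigma_*$ may be estimated along with the other parameters.

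The second contribution is the range of the theory, which covers every $K$ and every positive signal-to-noise ratio $\Delta$. For balanced mixtures with Gaussian predictors and $\Delta$ bounded away from zero, all our requirements and bounds are polynomial in $K$. In particular, local convergence does not require $\Delta$ to grow with $K$.

The third contribution identifies what does happen at $\Delta\asymp K$. For balanced mixtures with $\Delta\ge CK$, the algorithm attains the labeled-data minimax rate, including its dependence on $K$. For $\Delta=o(K)$, in general no estimator does. Since $s=p$ is allowed, these results address the three questions of Kwon and Caramanis (2020), for the penalized algorithm.

Section \ref{sec:est} describes the algorithm. Section \ref{sec:the} states the convergence theory and Section \ref{sec:low} the lower bounds. Section \ref{sec:dis} discusses what remains open. All proofs are in the Supplement, which follows the references.

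\section{Estimation}\label{sec:est}
We observe $n$ independent copies $(X_i,Y_i)$ of $(X,Y)$. Write $\theta=(\omega,B,\sigma)$ with $B=(\beta_1,\dots,\beta_K)$, and let $\theta^*$ be the true value. The E-step computes the posterior probabilities
\begin{equation}\label{eta}
\eta_{ik}(\theta)=\frac{\omega_k\exp\{-(Y_i-X_i^T\beta_k)^2/(2\sigma^2)\}}{\sum_{l=1}^K\omega_l\exp\{-(Y_i-X_i^T\beta_l)^2/(2\sigma^2)\}}.
\end{equation}
The M-step is a weighted least squares fit with the group lasso penalty (Yuan and Lin, 2006)
\[
\|B\|_\pi=\sum_{j=1}^p\Big(\sum_{k=1}^K\pi_k\beta_{kj}^2\Big)^{1/2},
\]
where $\pi_1,\dots,\pi_K$ are fixed positive numbers. Equal $\pi_k$ give the penalty of Wang et al.\ (2024). Unequal $\pi_k$ matter only when the proportions $\omega_k^*$ have different orders. The basic penalty level and the target rate are
\[
\ell=\sqrt{\frac{K+\log(ep/s)}{n}},\qquad r_n=\sqrt s\,\ell .
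\]

\begin{algorithm}[ht]
\caption{Group lasso penalized EM, with known or unknown variance}\label{alg}
\textbf{Input:} the data, an initial value $\widehat\theta^{(0)}$, and tuning parameters $A>0$, $\tau\ge0$, $\kappa\in(0,1)$.

\textbf{Iterate:} for $t=0,1,\dots$
\begin{itemize}
\item Compute $\eta_{ik}=\eta_{ik}(\widehat\theta^{(t)})$ and set $\lambda^{(t+1)}=\ell\,(A\widehat\sigma^{(t)}+\tau\kappa^t)$.
\item Set $\widehat\omega_k^{(t+1)}=n^{-1}\sum_i\eta_{ik}$, and let $\widehat B^{(t+1)}$ be any minimizer of
\[
\frac1{2n}\sum_{i=1}^n\sum_{k=1}^K\eta_{ik}(Y_i-X_i^T\beta_k)^2+\lambda^{(t+1)}\|B\|_\pi .
\]
\item If $\sigma_*$ is known, use $\widehat\sigma^{(t)}=\sigma_*$ for all $t$. Otherwise set
\[
(\widehat\sigma^{(t+1)})^2=\frac1n\sum_{i=1}^n\sum_{k=1}^K\eta_{ik}(Y_i-X_i^T\widehat\beta_k^{(t+1)})^2 .
\]
\end{itemize}
\textbf{Output:} the last iterate.
\end{algorithm}

With known variance, $\lambda^{(t+1)}=\kappa\lambda^{(t)}+(1-\kappa)A\sigma_*\ell$. For equal $\pi_k$, Algorithm \ref{alg} is then the algorithm of Wang et al.\ (2024) with a smaller limiting penalty. Geometrically decreasing penalties were used by Yi and Caramanis (2015) and Cai et al.\ (2019). Scaling the penalty by the estimated noise level follows St\"adler et al.\ (2010) and Sun and Zhang (2012).

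\section{Theory}\label{sec:the}
\subsection{Preliminary}
We write $a\vee b$ and $a\wedge b$ for the maximum and minimum, $[n]=\{1,\dots,n\}$, and $\Sigma=\E XX^T$. The sub-Gaussian and sub-exponential norms are $\|\cdot\|_{\psi_2}$ and $\|\cdot\|_{\psi_1}$. Fix numbers $w>0$ and $\nu\ge1$ with
\[
w\le\omega_k^*\le\pi_k\le\nu^2\omega_k^*\quad(k\in[K]),\qquad\text{and put }\Lambda=\log(e/w).
\]
Unless stated otherwise, $c$ and $C$, with or without subscripts, are positive constants that depend only on $M$ in Condition (C1) below. Those without subscripts may change from line to line.

Let $\cH$ be the space of triples $h=(a,U,b)$ with $a\in\RR^K$, $\sum_k\omega_k^*a_k=0$, $U=(u_1,\dots,u_K)\in\RR^{p\times K}$ and $b\in\RR$. Define
\[
\|h\|^2=\sum_{k=1}^K\omega_k^*(a_k^2+u_k^T\Sigma u_k)+2b^2,\qquad J(U)=\ell\|U\|_\pi .
\]
We identify $U$ with $(0,U,0)$ and $a$ with $(a,0,0)$. The error of a parameter $\theta$ is the triple $h(\theta)\in\cH$ with
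\[
a_k=\omega_k/\omega_k^*-1,\qquad U=(B-B^*)/\sigma_*,\qquad b=\sigma/\sigma_*-1 .
\]

Let $e_k=(Y-X^T\beta_k^*)/\sigma_*$ and
\[
Z_k(h)=a_k+e_kX^Tu_k+b(e_k^2-1).
\]
Then $Z_W(h)$ is the score of the labeled data in direction $h$, and $\E Z_W(h)^2=\|h\|^2$. The score of the unlabeled data is $\bar Z(h)=\E\{Z_W(h)\mid X,Y\}$. Hence
\[
\gamma=\inf_{h\in\cH,\ h\neq0}\ \E\bar Z(h)^2/\|h\|^2
\]
is the smallest fraction of Fisher information that survives the loss of the labels. In fixed dimension it is classical that $1-\gamma$ governs the local speed of EM (Dempster et al., 1977; Redner and Walker, 1984).

\subsection{Main results}
The first two conditions concern the model.
\begin{itemize}
\item[(C1)] $\lambda_{\min}(\Sigma)\ge1/M$, and $\|X^Tu\|_{\psi_2}\le M\|u\|_2$ for all $u\in\RR^p$.
\item[(C2)] For some $\Delta>0$, $\PP\{|X^T(\beta_k^*-\beta_l^*)|\le\sigma_*x\}\le x/\Delta$ for all $x>0$ and $k\ne l$.
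\end{itemize}
For $X\sim N(0,\Sigma)$, Condition (C2) holds with the usual signal-to-noise ratio
$\Delta=\min_{k\neq l}\|\Sigma^{1/2}(\beta_k^*-\beta_l^*)\|_2/\sigma_*$.
It then says only that the $\beta_k^*$ are distinct.

Let $c_0$ be a small constant and $C_0$ a large one, both fixed in the proofs. We call the separation \emph{strong} if $\Delta\ge C_0\Lambda^5/w$, and define two radii:
\begin{equation}\label{radii}
\begin{aligned}
&R_0=c_0\sqrt w/\Lambda^2,\quad R_1=w^{3/2}\Delta/(C_0\Lambda^5)&&\text{under strong separation},\\
&R_0=R_1=c_0(\gamma w)^2&&\text{otherwise}.
\end{aligned}
\end{equation}
In both cases $R_0\le R_1$ and $R_0\le c_0\sqrt w$. The other two conditions concern the sample size and the initial value. The constant $c_*$ is that of Theorem \ref{thm:main}.
\begin{itemize}
\item[(C3)] $A\nu r_n\le c_*\gamma R_0$.
\item[(C4)] For some $R\le R_1$, the error $h(\widehat\theta^{(0)})=(a^{(0)},U^{(0)},b^{(0)})$ satisfies $\|h(\widehat\theta^{(0)})\|\le R$ and $\|U^{(0)}\|_\pi\le A\nu\sqrt sR$. Also $\min_k\widehat\omega_k^{(0)}\ge w/2$ and $\widehat\sigma^{(0)}\ge\sigma_*/2$.
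\end{itemize}
The bound on $\|U^{(0)}\|_\pi$ plays the role of the cone condition in earlier work. It is automatic if $\widehat B^{(0)}$ has at most $s$ nonzero rows and $A\ge\sqrt{2M}$. The initial value may depend on the data.

The theorem rests on two lemmas. The first shows that $\gamma$ is positive, with bounds that involve neither the dimension nor the size of $B^*$.

\begin{lemma}\label{lem:info}
Under (C1) and (C2),
\begin{itemize}
\item[(a)] $\gamma\ge1-C(w\Delta)^{-1/2}$;
\item[(b)] $\gamma\ge w\{(\Delta\wedge1)/K\}^{CK}$;
\item[(c)] $\gamma\ge cwK^{-C/\Delta^2}$ if $X\sim N(0,\Sigma)$.
\end{itemize}
\end{lemma}

We take $C_0$ so large that $\gamma\ge0.9$ under strong separation. The second lemma shows that one step on the sample contracts, uniformly over the basin
\[
\cB(D)=\big\{\theta:\ \|h(\theta)\|\le D,\ \ J(U)\le D(D\wedge R_0),\ \ \min_k\omega_k\ge w/2,\ \ \sigma\ge\sigma_*/2\big\}.
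\]

\begin{lemma}\label{lem:step}
Assume (C1), (C2) and $r_n\le R_0$. There are constants $c_1\le1\le C_1$ and an event of probability at least $1-\exp(-nr_n^2)$ on which the following holds. Let $0<D\le2R_1$ and $\theta\in\cB(D)$. Let $\theta^+$ be the result of one step of Algorithm \ref{alg} from $\theta$ with penalty $\lambda=\sigma_*\mu\ell$, where
\begin{equation}\label{window}
C_1(1\vee D/R_0)\le\mu\le c_1\gamma D/(\nu r_n).
\end{equation}
Then $h(\theta^+)=(a^+,V,b^+)$ satisfies
\[
\|h(\theta^+)\|\le(1-2\gamma/3)D,\qquad J(V)\le(D\wedge R_0)\|V\|/10,
\]
and $\min_k\omega_k^+\ge w/2$, $\sigma^+\ge\sigma_*/2$. If the variance is updated, then also $\|V\|\le2\sigma^+/\sigma_*$.
\end{lemma}

\begin{theorem}\label{thm:main}
There are constants $c_*$ and $C_*$ with the following property. Assume (C1)--(C4), $A\ge C_*$ and $1-2\gamma/3\le\kappa<1$. Suppose that either
\begin{itemize}
\item[(i)] $C_*R/R_0-A\le\tau/\sigma_*\le c_*\gamma R/(\nu r_n)$, the variance being known or updated; or
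\item[(ii)] $\tau=0$, the variance is updated, $\widehat\sigma^{(0)}\ge\sigma_*R/4$ and $A\ge C_*/(R_0\sqrt w)$.
\end{itemize}
Then, with probability at least $1-e^{-sK}(ep/s)^{-s}\ge1-1/p$, the iterates of Algorithm \ref{alg} satisfy
\[
\|h(\widehat\theta^{(t)})\|\le\kappa^tR+\frac{A\nu}{c_*\gamma}\sqrt{\frac{s\{K+\log(ep/s)\}}{n}}\qquad\text{for all }t\ge0 .
\]
\end{theorem}

By (C3), the interval in (i) always contains a nonnegative value. When $K$ is bounded, the theorem takes a simple form.

\begin{corollary}\label{cor}
Fix $M$, $w$ and any $\Delta_0>0$, and let $\pi_k=1$. There are constants $c'$, $C'$, $A$ and $\kappa<1$, depending only on $(M,w,\Delta_0)$, with the following property. Assume (C1), (C2) with $\Delta\ge\Delta_0$, (C4) with $R\le c'\Delta$, and $n\ge C's\log(ep/s)$. Then, under either tuning of Theorem \ref{thm:main} and with probability at least $1-1/p$, for all $t$ and $k$,
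\[
\frac{\|\widehat\beta_k^{(t)}-\beta_k^*\|_2}{\sigma_*}+|\widehat\omega_k^{(t)}-\omega_k^*|+\Big|\frac{\widehat\sigma^{(t)}}{\sigma_*}-1\Big|
\le C'\Big(\kappa^tR+\sqrt{\frac{s\log(ep/s)}{n}}\Big).
\]
\end{corollary}

We add three remarks. First, compare Corollary \ref{cor} with Theorem 1 of Wang et al.\ (2024). The basin again has radius proportional to $\Delta$. When $\Delta$ is large, as they assume, we may take $\kappa=0.4$ and any initial proportions that are at least $w/2$. The factor $\log n$ disappears, and $\log p$ becomes $\log(ep/s)$, as it does for the ordinary lasso (Bellec et al., 2018). The bound is uniform over $\Delta\in[\Delta_0,\infty)$, so the limiting error in $\beta_k$ vanishes as $\sigma_*\to0$ with $n$ fixed. Their Theorem 2 has a bias term when a wrong variance is plugged in, and updating the variance removes it.

Second, the decreasing schedule can often be dropped. Case (i) allows $\tau=0$ whenever $R\le AR_0/C_*$. For bounded $K$ and $\Delta$, this covers a penalty that is constant over the iterations, which is the form Wang et al.\ (2024) use in computation. Case (ii) allows $\lambda^{(t+1)}=A\ell\widehat\sigma^{(t)}$ for every $\Delta$, provided the initial variance is not too small. If $s$ is unknown, replacing $\log(ep/s)$ by $\log(ep)$ in $\ell$ amounts to enlarging $A$, and gives the rate with $\log(ep)$.

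Third, let $K$ grow, with $\omega_k^*\asymp1/K$ and equal $\pi_k\asymp1/K$, and use tuning (i) with $A=C_*$. If $\Delta\ge CK$, then $\gamma\asymp1$, and for large $t$
\begin{equation}\label{labeled}
\frac1K\sum_{k=1}^K\|\widehat\beta_k^{(t)}-\beta_k^*\|_2^2\lesssim\sigma_*^2\,\frac{s\{K+\log(ep/s)\}}{n}.
\end{equation}
For this, $n\gtrsim K^4s\{K+\log(ep/s)\}$ suffices. If $\Delta\ge CK\log^5K$, the factor $K^4$ improves to $K\log^4K$, and the basin allows $\|\widehat B^{(0)}-B^*\|_F\lesssim\sigma_*\Delta/(K\log^5K)$. For Gaussian predictors and any fixed $\Delta>0$, Lemma \ref{lem:info}(c) makes $1/\gamma$, $1/R_0$ and $1/R_1$ polynomial in $K$.

The proof differs from that of Wang et al.\ (2024) in that the sharp concentration bound is needed only at $\theta^*$. Near $\theta^*$, the E-step is expanded to first order, and the logarithms produced by truncation multiply only second-order terms. Far from $\theta^*$, we set aside the observations with ambiguous labels, an idea used by Balakrishnan et al.\ (2017) and Kwon and Caramanis (2020). These observations depend on the iterate. We therefore use bounds that hold for all small subsets of the sample, as is common in robust regression (Bhatia et al., 2015).

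\section{Lower bounds}\label{sec:low}
In this section $X\sim N(0,I_p)$, $\sigma_*=1$ and $\omega^*$ is known. To match Theorem \ref{thm:main}, we give the estimator an initial value $B^0$ with at most $s$ nonzero rows. Define
\[
\mathcal R(r)=\sup_{B^0}\ \inf_{\widehat B}\ \sup_{B^*}\ \E\sum_{k=1}^K\omega_k^*\|\widehat\beta_k-\beta_k^*\|_2^2 ,
\]
where $B^*$ has at most $s$ nonzero rows, $\min_{k\ne l}\|\beta_k^*-\beta_l^*\|_2\ge\Delta$ and $\|B^*-B^0\|\le r$.

\begin{theorem}\label{thm:low}
(a) For all $\Delta>0$, all $\omega^*$ and $2\le s\le p$, we have $\mathcal R(r_n)\ge cr_n^2$, even if the labels are observed.

(b) Let $\omega_k^*=1/K$, $C\log K\le s\le p$ and $1\le\Delta\le K$. If
\[
r^2=\frac{sK}{n}\cdot\frac{K/\Delta}{\sqrt{\log(eK/\Delta)}}\le1,
\]
then $\mathcal R(r)\ge cr^2$.
\end{theorem}

Part (a) is the known bound for group sparse regression (Lounici et al., 2011), adapted to the separation constraint. It shows that Corollary \ref{cor} and \eqref{labeled} are minimax optimal for the coefficients. So is Theorem \ref{thm:main}(i) for arbitrary proportions, when $\pi_k\asymp\omega_k^*$, $A=C_*$ and $\Delta\ge C/w$. In part (b), if $\log(ep/s)\le K$ then $r_n^2\asymp sK/n$, so $r/r_n\to\infty$ whenever $\Delta/K\to0$. The threshold for \eqref{labeled} therefore has order exactly $K$.

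\section{Discussion}\label{sec:dis}
We have determined the rate of the penalized EM algorithm for every fixed $K$ and every signal-to-noise ratio bounded away from zero, and for growing $K$ above the threshold $\Delta\asymp K$.

Several questions remain. When $\Delta\to0$, or $K\to\infty$ with $\Delta=o(K)$, Theorem \ref{thm:main} applies, but we do not show that its factor $1/\gamma$ is optimal. Nor do we claim optimality for the powers of $K$ in the sample size and the basin. In low dimensions and with sample splitting, Kwon and Caramanis (2020) allow a larger basin, measured in $\max_k\|\cdot\|_2$. Our theory is also local. There is evidence that, in general, no efficient algorithm finds a good initial value when $n\ll s^2$ (Brennan and Bresler, 2020; Arpino and Venkataramanan, 2023), so a condition like (C4) appears unavoidable at our sample sizes. Finally, we have not treated multivariate responses or non-Gaussian errors.

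\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt\parsep=1pt}
\item Arpino, G. and Venkataramanan, R. (2023). Statistical-computational tradeoffs in mixed sparse linear regression. \emph{COLT}.
\item Balakrishnan, S., Wainwright, M. J. and Yu, B. (2017). Statistical guarantees for the EM algorithm: from population to sample-based analysis. \emph{Ann. Statist.} 45.
\item Bellec, P. C., Lecu\'e, G. and Tsybakov, A. B. (2018). Slope meets Lasso: improved oracle bounds and optimality. \emph{Ann. Statist.} 46.
\item Bhatia, K., Jain, P. and Kar, P. (2015). Robust regression via hard thresholding. \emph{NeurIPS}.
\item Brennan, M. and Bresler, G. (2020). Reducibility and statistical-computational gaps from secret leakage. \emph{COLT}.
\item Cai, T. T., Ma, J. and Zhang, L. (2019). CHIME: clustering of high-dimensional Gaussian mixtures with EM algorithm and its optimality. \emph{Ann. Statist.} 47.
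\item Cao, Y., Qi, H. and Wang, H. (2026). Learning mixtures of linear regressions in polynomial time. arXiv:2612.50967.
\item Chen, S., Li, J. and Song, Z. (2020). Learning mixtures of linear regressions in subexponential time via Fourier moments. \emph{STOC}.
\item Dempster, A. P., Laird, N. M. and Rubin, D. B. (1977). Maximum likelihood from incomplete data via the EM algorithm. \emph{J. R. Statist. Soc. B} 39.
\item Gill, R. D. and Levit, B. Y. (1995). Applications of the van Trees inequality: a Bayesian Cram\'er--Rao bound. \emph{Bernoulli} 1.
\item Kwon, J. and Caramanis, C. (2020). EM converges for a mixture of many linear regressions. \emph{AISTATS}. arXiv:1905.12106.
\item Kwon, J., Ho, N. and Caramanis, C. (2021). On the minimax optimality of the EM algorithm for learning two-component mixed linear regression. \emph{AISTATS}.
\item Lounici, K., Pontil, M., van de Geer, S. and Tsybakov, A. B. (2011). Oracle inequalities and optimal inference under group sparsity. \emph{Ann. Statist.} 39.
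\item Redner, R. A. and Walker, H. F. (1984). Mixture densities, maximum likelihood and the EM algorithm. \emph{SIAM Rev.} 26.
\item St\"adler, N., B\"uhlmann, P. and van de Geer, S. (2010). $\ell_1$-penalization for mixture regression models. \emph{TEST} 19.
\item Sun, T. and Zhang, C.-H. (2012). Scaled sparse linear regression. \emph{Biometrika} 99.
\item Tsybakov, A. B. (2009). \emph{Introduction to Nonparametric Estimation}. Springer.
\item Wang, N., Zhang, X. and Mai, Q. (2024). Statistical analysis for a penalized EM algorithm in high-dimensional mixture linear regression model. \emph{J. Mach. Learn. Res.} 25(222). Statements are quoted from arXiv:2307.11405.
\item Wang, Z., Gu, Q., Ning, Y. and Liu, H. (2015). High dimensional EM algorithm: statistical optimization and asymptotic normality. \emph{NeurIPS}.
\item Yi, X. and Caramanis, C. (2015). Regularized EM algorithms: a unified framework and statistical guarantees. \emph{NeurIPS}.
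\item Yuan, M. and Lin, Y. (2006). Model selection and estimation in regression with grouped variables. \emph{J. R. Statist. Soc. B} 68.
\item Zhang, L., Ma, R., Cai, T. T. and Li, H. (2020). Estimation, confidence intervals, and large-scale hypotheses testing for high-dimensional mixed linear regression. arXiv:2011.03598.
\end{list}}

\setcounter{section}{0}\setcounter{equation}{0}\setcounter{lemma}{0}
\renewcommand{\thesection}{S.\arabic{section}}
\renewcommand{\theequation}{S.\arabic{equation}}
\renewcommand{\thelemma}{S.\arabic{lemma}}
\bigskip
\begin{center}{\Large\bf Supplement}\end{center}

The algorithm is scale equivariant, so we take $\sigma_*=1$. We drop the index $i$ when treating one observation, and write $\eta_k^*=\eta_k(\theta^*)$ and $x_k=X^T\beta_k^*$. The standard normal density is $\phi$. The sample average of $f$ is $P_nf$, and $\|f\|_I^2=n^{-1}\sum_{i\in I}f_i^2$ for $I\subset[n]$. Constants without subscripts do not depend on $c_0$ or $C_0$. We first choose $c_0$ small and then $C_0$ large.

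\section{Proof of Lemma \ref{lem:info}}
Let $\Gamma(h,h')=\mathrm{cov}\{Z_W(h),Z_W(h')\mid X,Y\}$. The bilinear form $\E\Gamma$ is positive semidefinite, and $\E\Gamma(h,h)=\|h\|^2-\E\bar Z(h)^2$. Hence
\begin{equation}\label{missing}
|\E\Gamma(h,h')|\le(1-\gamma)\|h\|\,\|h'\| .
\end{equation}
Put $q_k^2=\E\{Z_W(h)^2\mid W=k\}=a_k^2+u_k^T\Sigma u_k+2b^2$. Given $W=k$, Condition (C1) gives $\|Z_W(h)\|_{\psi_1}\le Cq_k$.

\emph{Part (a).} We have
\[
\E\Gamma(h,h)=\tfrac12\E\sum_{k\ne l}\eta_k^*\eta_l^*\{Z_k(h)-Z_l(h)\}^2\le2\E\{(1-\eta_W^*)Z_W(h)^2\}.
\]
Since $\eta_k^*\eta_l^*\le(\eta_k^*\eta_l^*)^{1/2}$,
\[
\E(\eta_k^*\eta_l^*\mid X)\le\int\{\omega_k^*\omega_l^*\phi(y-x_k)\phi(y-x_l)\}^{1/2}dy=(\omega_k^*\omega_l^*)^{1/2}e^{-(x_k-x_l)^2/8}.
\]
For $k\neq l$, the exponential has mean at most $C/\Delta$ by (C2). As $K\le1/w$,
\[
\E(1-\eta_k^*\mid W=k)=\frac1{\omega_k^*}\sum_{l\neq k}\E\eta_k^*\eta_l^*\le\frac{C\sqrt{K/w}}{\Delta}\le\frac C{w\Delta}.
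\]
The Cauchy--Schwarz inequality, given $W=k$, yields $\E\Gamma(h,h)\le C(w\Delta)^{-1/2}\sum_k\omega_k^*q_k^2$. The last sum is $\|h\|^2$.

\medskip
For the other two parts we use a Fourier transform in $Y$; see Chen et al.\ (2020) for a different use of Fourier methods in this model. For $v\in\RR$, let $z_k(v)=a_k+\ii vX^Tu_k-v^2b$. Integrating over $\epsilon$ and $W$, and then using Cauchy--Schwarz, gives
\begin{equation}\label{fourier}
\Phi(v):=\sum_k\omega_k^*z_k(v)e^{\ii vx_k}=e^{v^2/2}\E\{\bar Z(h)e^{\ii vY}\mid X\},\qquad
|\Phi(v)|^2\le e^{v^2}\E\{\bar Z(h)^2\mid X\}.
\end{equation}

\emph{Part (b).} Fix $k$, and let $\Omega_k=\{\min_{l\ne k}|x_k-x_l|>c\Delta/K\}$. Then $\PP(\Omega_k^c)\le c$. On $\Omega_k$ we remove the other terms of $\Phi$ by differencing, as in Prony's method. For $l\ne k$, let
\[
y_l=K^{-1}\wedge|x_k-x_l|^{-1},\qquad(\mathcal D_lf)(v)=f(v+y_l)-e^{\ii y_lx_l}f(v).
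\]
For a polynomial $P$ of degree at most two, let $(\mathcal N_lP)(v)=P(v+y_l)-P(v)$. Then $\mathcal N_l^3=0$, so $\mathcal D_l^3$ annihilates $P(v)e^{\ii vx_l}$. Moreover,
\[
\mathcal D_l\{P(v)e^{\ii vx_k}\}=e^{\ii y_lx_k}\{(\alpha_l+\mathcal N_l)P\}(v)\,e^{\ii vx_k},\qquad\alpha_l=1-e^{\ii y_l(x_l-x_k)},
\]
and $c(\Delta\wedge1)/K^2\le|\alpha_l|\le1$. Give these polynomials the supremum norm on $[0,1]$, which is equivalent to the Euclidean norm of the coefficients. The inverse $(\alpha_l+\mathcal N_l)^{-1}=\alpha_l^{-1}-\alpha_l^{-2}\mathcal N_l+\alpha_l^{-3}\mathcal N_l^2$ has norm at most $C|\alpha_l|^{-3}$.

The operator $\prod_{l\neq k}\mathcal D_l^3$ leaves only the $k$th term of $\Phi$. Its shifts total at most $3$, so the result is bounded on $[0,1]$ by $8^K\sup_{[0,4]}|\Phi|$. By \eqref{fourier}, on $\Omega_k$,
\[
(\omega_k^*)^2\{a_k^2+(X^Tu_k)^2+2b^2\}\le\{K/(\Delta\wedge1)\}^{CK}\,\E\{\bar Z(h)^2\mid X\}.
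\]
If $c$ is small, (C1) and Cauchy--Schwarz show that the integral of the left side over $\Omega_k$ is at least $(\omega_k^*)^2q_k^2/2\ge w\omega_k^*q_k^2/2$. Summing over $k$ proves (b).

\emph{Part (c).} For Gaussian $X$, (C2) forces the standard deviation $\varsigma$ of $v(x_k-x_l)$ to be at least $|v|\Delta/2$. The projection of $e^{\ii v(x_k-x_l)}$ on the polynomials in $X$ of degree at most two has $L^2$ norm
\[
e^{-\varsigma^2/2}(1+\varsigma^2+\varsigma^4/2)^{1/2}\le Ce^{-\varsigma^2/4},
\]
by the Hermite expansion. The product $z_k\bar z_l$ is such a polynomial, with $L^2$ norm at most $C\|z_k\|_{L^2}\|z_l\|_{L^2}$. Take $v^2=2+C\Delta^{-2}\log K$. Then, for $k\ne l$,
\[
\big|\E z_k\bar z_le^{\ii v(x_k-x_l)}\big|\le\|z_k\|_{L^2}\|z_l\|_{L^2}/(2K).
\]
Using $\sum_k\omega_k^*a_k=0$, we obtain
\[
\E|\Phi(v)|^2\ge\frac w2\sum_k\omega_k^*\E|z_k|^2=\frac w2\Big\{\sum_k\omega_k^*(a_k^2+v^2u_k^T\Sigma u_k)+v^4b^2\Big\}\ge\frac w2\|h\|^2 .
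\]
Now \eqref{fourier} gives $\gamma\ge we^{-v^2}/2$. \qed

\section{Two auxiliary lemmas}
The first lemma is deterministic and concerns one observation. Let $\cA\subset[K]$ contain $W$. For triples $h=(a,U,b)$ and $h'=(a',U',b')$, put
\[
g=|b|+\max_{k\in\cA}(|a_k|+|X^Tu_k|),\qquad \Xi=|\epsilon|+\sqrt\Lambda(1+g),\qquad
F_\cA(\theta)=\frac{\sum_{k\in\cA}\eta_k(\theta)Z_k(h')}{\sum_{k\in\cA}\eta_k(\theta)},
\]
and define $g'$ from $h'$ in the same way as $g$. For $\cA=[K]$ we write $\bar g$, $\bar g'$, $\bar\Xi$ and $F$. The constraint $\sum_k\omega_k^*a_k'=0$ is not needed in this lemma.

\begin{lemma}\label{lem:one}
Let $L\ge|\epsilon|\vee\sqrt\Lambda$. Then $|\Gamma(h,h')|\le CL^4\bar g\bar g'$ for all $h,h'$. If $h=h(\theta)$ and $\min_k\omega_k\ge w/2$, then
\begin{itemize}
\item[(a)] $|F_\cA(\theta)|+|F_\cA(\theta^*)|\le C(g'\Xi+|b'|\Xi^2)$;
\item[(b)] $|F_\cA(\theta)-F_\cA(\theta^*)|\le CL^4g(g'+|b'|g)$;
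\item[(c)] $|F(\theta)-F(\theta^*)-\Gamma(h,h')|\le CL^6\bar g^2\bar g'$ if $\bar g\le1/2$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\tilde e_k=e_k-X^Tu_k$, and let $\tilde\eta_k$ be the $\eta_k(\theta)$ renormalized on $\cA$. By \eqref{eta},
\[
\sum_{k\in\cA}\tilde\eta_k\exp\{(\tilde e_k^2-\tilde e_W^2)/(2\sigma^2)\}\le1/\omega_W\le2/w .
\]
So the indices with $\tilde e_k^2>\tilde e_W^2+2\sigma^2\{\log(2/w)+y\}$ have $\tilde\eta$-mass at most $e^{-y}$. Since $|\tilde e_W|\le|\epsilon|+g$ and $\sigma\le1+g$,
\begin{equation}\label{moments}
\sum_{k\in\cA}\tilde\eta_k|e_k|^j\le C\Xi^j\qquad(1\le j\le6).
\end{equation}
The same bound holds at $\theta_t=\theta^*+t(\theta-\theta^*)$ for $t\in[0,1]$, and at $\theta^*$ it holds with $L$ in place of $\Xi$. As $|Z_k(h')|\le g'(1+|e_k|)+|b'|e_k^2$, this proves (a) and the bound on $\Gamma$. If $g>1/2$, then $\Xi\le5Lg$, and (b) follows from (a).

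Now let $g\le1/2$, so that $\Xi\le3L$. The weights at $\theta_t$ are proportional to $\omega_k^*e^{\xi_k(t)}$, where
\[
\xi_k(t)=\log\frac{1+ta_k}{1+tb}-\frac{(e_k-tX^Tu_k)^2}{2(1+tb)^2}.
\]
Here $\dot\xi_k(0)=Z_k(h)$, $|\dot\xi_k|\le Cg(1+e_k^2)$ and $|\ddot\xi_k|\le Cg^2(1+e_k^2)$. The first derivative of $F_\cA(\theta_t)$ is the covariance of $\dot\xi$ and $Z(h')$ under these weights. The second is the covariance of $\ddot\xi$ and $Z(h')$ plus the third mixed central moment of $(\dot\xi,\dot\xi,Z(h'))$. By \eqref{moments}, they are at most $CL^4gg'$ and $CL^6g^2g'$ in absolute value. Taylor's theorem gives (b) and (c).
\end{proof}

The M-step depends on $\theta$ through
\[
G_\theta(h')=P_n\sum_k\eta_k(\theta)Z_k(h')=P_nF(\theta),\qquad Q_\theta(U')=P_n\sum_k\eta_k(\theta)(X^Tu_k')^2 .
\]
For a scale $\zeta\in[r_n,R_0]$, define
\[
N(h)=\|h\|+J(U)/\zeta,\qquad m_\zeta=\lceil\zeta^2/\ell^2\rceil,\qquad L=C_2\sqrt{\log\{1/(m_\zeta\ell^2)\}},
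\]
where $C_2\ge2$ is fixed in Step 1 of Section \ref{sec:E}. Since $\zeta^2\le m_\zeta\ell^2\le2\zeta^2$ and $\zeta\le c_0\sqrt w$,
\[
C_2^2\{\Lambda\vee\log(1/\zeta)\}\le L^2\le2C_2^2\log(1/\zeta).
\]
Under strong separation, put $\delta=c_0/\Lambda^2=R_0/\sqrt w$ and
\[
I_k=\{i:\ \text{for some }l\ne k,\ W_i\in\{k,l\}\text{ and }|X_i^T(\beta_k^*-\beta_l^*)|\le\delta^2w\Delta\}.
\]

\begin{lemma}\label{lem:conc}
Assume (C1), (C2) and $r_n\le R_0$. With probability at least $1-\exp(-nr_n^2)$, the following hold for all $u\in\RR^p$, $u_0\in\RR$, $h,h'\in\cH$ and $k\in[K]$.
\begin{itemize}
\item[(a)] If $x\in[r_n,1]$ and $|I|\le x^2n$, then
\[
\|u_0\epsilon+X^Tu\|_I\le C\sqrt{\log(e/x)}\,\{x(|u_0|+\|u\|_2)+\ell\|u\|_1\}.
\]
\item[(b)] $|G_{\theta^*}(h')|\le C\{r_n\|h'\|+J(U')\}$.
\item[(c)] If $\zeta\in[r_n,R_0]$, and $f=\Gamma(h,h')1\{|\epsilon|\le L\}$ or $f=\sum_k\eta_k^*(X^Tu_k)(X^Tu_k')$, then
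\[
|P_nf-\E f|\le CL^4w^{-1}\zeta N(h)N(h').
\]
\item[(d)] $P_n1\{W=k\}\ge0.9\,\omega_k^*$, and
\[
P_n\big[1\{W=k\}(u_0\epsilon+X^Tu)^2\big]\ge0.9\,\omega_k^*(u_0^2+u^T\Sigma u)-C\ell^2\|u\|_1^2 .
\]
\item[(e)] Under strong separation, $|I_k|\le C\delta^2\omega_k^*n$.
\end{itemize}
\end{lemma}

\begin{proof}
We use three standard tools. The first is Bernstein's inequality: if $\E|f|^j\le j!\,v^2d^{j-2}$ for all $j\ge2$, then $|P_nf-\E f|\le C(v\sqrt{y/n}+dy/n)$ with probability at least $1-2e^{-y}$.

The second is a net argument. Call $h$ or $(u_0,u)$ $m$-sparse if $U$ or $u$ has at most $m$ nonzero rows. For $m\ge s$, the $m$-sparse unit ball is a union of at most $(ep/s)^m$ balls of dimension at most $3mK$. Their $1/4$-nets have at most $\exp(Cnm\ell^2)$ points in all. The supremum of a linear or bilinear form over these balls is at most twice its largest absolute value on the nets. We always take $y\ge C'nm\ell^2$ with $C'$ large. Since $n\ell^2\ge K$, a union bound over pairs of net points, over $k$ and over $m\ge s$ has total probability at most $\exp(-ns\ell^2)$.

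The third is the block decomposition from compressed sensing. Sort the rows of $U$ by $\sum_k\omega_k^*u_{kj}^2$, cut them into blocks of size $m$, and attach $(a,b)$ to the first block. Each row is dominated by the average row norm of the preceding block. This writes $h$ as a sum of $m$-sparse pieces with
\begin{equation}\label{blocks}
\sum_j\|h^{(j)}\|\le C(\|h\|+\|U\|_\pi/\sqrt m).
\end{equation}
Likewise, $(u_0,u)$ is a sum of $m$-sparse pieces whose Euclidean norms total at most $|u_0|+\|u\|_2+\|u\|_1/\sqrt m$.

(a) Let $m=\lceil x^2/\ell^2\rceil$ and $\alpha=m\ell^2\wedge1$. There are at most $(e/\alpha)^{\alpha n}$ sets with $|I|\le\alpha n$. For a fixed set and a fixed unit vector, $\sum_{i\in I}(u_0\epsilon_i+X_i^Tu)^2\le C(|I|+y)$ with probability at least $1-e^{-y}$. Taking $y=C'nm\ell^2\log(e/\alpha)$ gives the bound $Cx\sqrt{\log(e/x)}$ for $m$-sparse unit vectors. The block decomposition gives (a).

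(b) Here $G_{\theta^*}(h')=P_n\bar Z(h')$ has mean zero. If $\|h'\|=1$, the corresponding $q_k$ satisfy $\sum_k\omega_k^*q_k^2=1$ and $q_k\le w^{-1/2}$. By Jensen's inequality, $\E|\bar Z(h')|^j\le j!\,C^jw^{-(j-2)/2}$. On $s$-sparse unit vectors we get the bound $C(r_n+r_n^2/\sqrt w)\le Cr_n$. Apply \eqref{blocks} with $m=s$.

(c) We have $\bar g\le|b|+\|a\|_2+\|U^TX\|_2$, so $\|\bar g\|_{\psi_2}\le C\|h\|/\sqrt w$. By Lemma \ref{lem:one}, both bilinear forms satisfy $\|f\|_{\psi_1}\le CL^4/w$ on unit vectors. They depend on $\zeta$ only through $m_\zeta$. The deviation on $m_\zeta$-sparse unit vectors is thus at most $CL^4\zeta/w$. Apply \eqref{blocks} to both arguments.

(d) Bernstein's inequality gives $|P_n1\{W=k\}-\omega_k^*|\le C(\sqrt{\omega_k^*}\,r_n+r_n^2)\le0.1\,\omega_k^*$. Next let $m=\lfloor c\,\omega_k^*/\ell^2\rfloor$ for a small constant $c$. This is at least $s$ when $c_0^2\le c$. On $m$-sparse unit vectors, the bilinear form associated with the second claim deviates from its mean by at most $C(\sqrt{\omega_k^*m}\,\ell+m\ell^2)\le C\sqrt c\,\omega_k^*$. So the quadratic form deviates by at most $C\sqrt c\,\omega_k^*(|u_0|+\|u\|_2+\|u\|_1/\sqrt m)^2$. This gives (d) for $c$ small.

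(e) By (C2), $\PP(i\in I_k)\le\sum_{l\ne k}(\omega_k^*+\omega_l^*)\delta^2w\le2\delta^2\omega_k^*$. Apply Bernstein's inequality and $r_n^2\le\delta^2w$.
\end{proof}

The proofs of Lemma \ref{lem:step} and Theorem \ref{thm:main} are deterministic on the event of Lemma \ref{lem:conc}.

\section{The E-step}\label{sec:E}
Let $D\le2R_1$ and $\zeta=D\wedge R_0$. Call $D$ \emph{small} if $D\le2c_0(\gamma w)^2$, and \emph{large} otherwise. Large $D$ occurs only under strong separation, where $\gamma\ge0.9$ and $R_0\ge c_0w^2/2$. Thus $D/4\le\zeta\le D$ for small $D$, and $\zeta\ge c_0w^2/2$ for large $D$. Put $\iota=\gamma/1000$.

\begin{lemma}\label{lem:E}
On the event of Lemma \ref{lem:conc}, let $\zeta\ge r_n$, $\theta\in\cB(D)$ and $h'\in\cH$.
\begin{itemize}
\item[(a)] If $D$ is small, then
\[
|G_\theta(h')-G_{\theta^*}(h')|\le(1-\gamma)D\|h'\|+\iota DN(h'),\qquad Q_\theta(U')\ge\|U'\|^2-\iota N(U')^2 .
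\]
\item[(b)] If $D$ is large, then $P_n\eta_k(\theta)\ge w/2$ for all $k$, and for all $u_0\in\RR$,
\begin{gather}
|G_\theta(h')-G_{\theta^*}(h')|\le\iota D\{N(h')+D|b'|\},\label{farG}\\
P_n\sum_k\eta_k(\theta)(u_0e_k+X^Tu_k')^2\ge0.8(u_0^2+\|U'\|^2)-\iota N(U')^2.\label{farQ}
\end{gather}
\end{itemize}
\end{lemma}

\begin{proof}
Write $h=h(\theta)$, so that $N(h)\le2D$. Put
\[
\bar D=D/\sqrt w,\qquad\vartheta=\zeta/\sqrt w\le c_0,\qquad\widetilde N=N(h')+D|b'| .
\]
We will use
\begin{equation}\label{elementary}
\zeta(1+\bar D)\le2D,\qquad\zeta(1+\bar D)\le\vartheta(1+D),\qquad
\ell\Big(\sum_k\|u_k'\|_1^2\Big)^{1/2}\le\frac{J(U')}{\sqrt w}\le\vartheta N(h').
\end{equation}
The last bound follows from Minkowski's inequality and $\pi_k\ge w$.

\emph{Step 1: outlying observations.} Apply Lemma \ref{lem:conc}(a) to each $u_k'$ and sum the squares. This gives
\begin{equation}\label{gbar}
\|\bar g'\|_I\le C\sqrt{\log(1/\zeta)}\,\vartheta N(h')\quad\text{if }|I|\le2\zeta^2n,\qquad\|\bar g'\|_{[n]}\le CN(h')/\sqrt w .
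\end{equation}
In particular, for such $I$, $\|\bar g\|_I\le C\sqrt{\log(1/\zeta)}\,\zeta\bar D$. Also $\|\epsilon\|_I\le C\sqrt{\log(1/\zeta)}\,\zeta$. Let
\[
O=\{i:\ |\epsilon_i|>L\ \text{ or }\ \bar g_i>L\bar D\}.
\]
Suppose one of these two inequalities held for more than $\zeta^2n$ indices. A set $I$ of $\lfloor\zeta^2n\rfloor\ge\zeta^2n/2$ of them would violate the preceding bounds, once $C_2$ is large. Fix such a $C_2$, so that $|O|\le2\zeta^2n$.

It follows that $\|\bar\Xi\|_O\le CL^2\zeta(1+\bar D)$. By Lemma \ref{lem:one}(a), \eqref{elementary} and \eqref{gbar},
\begin{equation}\label{outliers}
\frac1n\sum_{i\in O}|F_i(\theta)-F_i(\theta^*)|\le C\big(\|\bar g'\|_O\|\bar\Xi\|_O+|b'|\,\|\bar\Xi\|_O^2\big)\le CL^4\vartheta D\widetilde N .
\end{equation}

\emph{Step 2: small $D$.} Here $L^8\le CD^{-1/4}$, so
\[
\rho:=L^8w^{-3/2}D\le Cc_0^{3/4}\gamma .
\]
Thus $\bar g_i\le L\bar D\le1/2$ for $i\notin O$. Let $f=\Gamma(h,h')1\{|\epsilon|\le L\}$. The difference between $G_\theta(h')-G_{\theta^*}(h')$ and $\E\Gamma(h,h')$ is bounded by the sum of \eqref{outliers} and four more terms:
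\begin{align*}
n^{-1}\textstyle\sum_{i\notin O}|F_i(\theta)-F_i(\theta^*)-f_i|&\le CL^6(L\bar D)^2\|\bar g'\|_{[n]},\\
n^{-1}\textstyle\sum_{i\in O}|f_i|&\le CL^4\|\bar g\|_O\|\bar g'\|_O\le CL^6\vartheta^2DN(h'),\\
|P_nf-\E f|&\le CL^4w^{-1}\zeta DN(h'),\\
|\E f-\E\Gamma(h,h')|&\le C\,\E[\epsilon^41\{|\epsilon|>L\}]\,\E(\bar g\bar g')\le CL^4\zeta w^{-1}D\|h'\| .
\end{align*}
The first line uses Lemma \ref{lem:one}(c), the third uses Lemma \ref{lem:conc}(c), and the other two use the bound on $\Gamma$ in Lemma \ref{lem:one}. Each of the five terms is at most $C\rho DN(h')$. For $c_0$ small, $C\rho\le\iota$, and \eqref{missing} gives the first claim of (a).

Lemma \ref{lem:one}(b) with $a_k'=\pm1$, $U'=0$ and $b'=0$ gives $\sum_k|\eta_k(\theta)-\eta_k^*|\le CL^5\bar D$ outside $O$. Now take $h'=U'$. By Lemma \ref{lem:conc}(c) and \eqref{gbar},
\[
Q_\theta(U')\ge Q_{\theta^*}(U')-\|\bar g'\|_O^2-CL^5\bar D\|\bar g'\|_{[n]}^2\ge\|U'\|^2-C\rho N(U')^2 .
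\]
This proves (a).

\emph{Step 3: large $D$, proof of \eqref{farG}.} Now $\vartheta\le\delta$ and $L^2\le C\Lambda\log(1/c_0)$. Hence
\begin{equation}\label{smallL}
L^4\delta\le Cc_0\log^2(1/c_0),
\end{equation}
which is as small as we wish. Let $T=10L(1+\bar D)$. By \eqref{radii}, $1+\bar D\le3w\Delta/(C_0\Lambda^5)$. So $2T\le\delta^2w\Delta$ when $C_0$ is large in terms of $c_0$.

For $i\notin O$, let $\cA_i=\{k:|e_{ik}|\le T\}$, a set that contains $W_i$. For $k\notin\cA_i$ we have $|e_k-X^Tu_k|\ge0.9|e_k|$ and $|e_W-X^Tu_W|\le0.1|e_k|$. As $\sigma\le1+\bar D$,
\[
\eta_k(\theta)\le(2\omega_k/w)\exp\{-0.4\,e_k^2/(1+\bar D)^2\}.
\]
Using $e^{-L^2}\le\zeta\le\sqrt w$, we get
\begin{equation}\label{inactive}
\sum_{k\notin\cA_i}\eta_k(\theta)|e_k|^j\le Cw^{-1}e^{-30L^2}(1+\bar D)^j\le C\zeta^{28}(1+\bar D)^j\qquad(j=0,1,2).
\end{equation}
Since $|e_l|\le T<|e_k|$ for $l\in\cA_i$ and $k\notin\cA_i$,
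\[
|F(\theta)-F_{\cA_i}(\theta)|=\Big|\sum_{k\notin\cA_i}\eta_k(\theta)\{Z_k(h')-F_{\cA_i}(\theta)\}\Big|\le C\sum_{k\notin\cA_i}\eta_k(\theta)(\bar g'|e_k|+|b'|e_k^2).
\]
The same bounds hold at $\theta^*$. By \eqref{elementary}, \eqref{gbar} and \eqref{inactive}, replacing $F$ by $F_{\cA_i}$ for all $i\notin O$ changes $G_\theta(h')-G_{\theta^*}(h')$ by at most $C\zeta D\widetilde N$.

If $\cA_i=\{W_i\}$, then $F_{\cA_i}(\theta)=F_{\cA_i}(\theta^*)$. It remains to treat the ambiguous observations, $I=\{i\notin O:|\cA_i|\ge2\}$. If $i\in I$ and $k\in\cA_i$, then $i\in I_k$. Indeed, take $l=W_i$ if $k\ne W_i$, and any other $l\in\cA_i$ otherwise; then $|x_k-x_l|\le2T\le\delta^2w\Delta$.

Define $g_i$ and $g_i'$ with $\cA=\cA_i$. We apply Lemma \ref{lem:conc}(a) to $I_k$ with $x=C\delta\sqrt{\omega_k^*}\ge\zeta$, as Lemma \ref{lem:conc}(e) permits. With \eqref{elementary}, this gives
\[
\|g'\|_I^2\le\sum_k\big\||b'|+|a_k'|+|X^Tu_k'|\big\|_{I_k}^2\le CL^2\Big(\delta^2\|h'\|^2+\ell^2\sum_k\|u_k'\|_1^2\Big)\le CL^2\delta^2N(h')^2 .
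\]
Likewise $\|g\|_I\le CL\delta D$. By Lemma \ref{lem:one}(b), the set $I$ contributes at most $CL^6\delta^2D\widetilde N$. Adding \eqref{outliers} and using \eqref{smallL} proves \eqref{farG}.

\emph{Step 4: large $D$, the lower bounds.} If $W_i=k$ and $i\notin O\cup I_k$, then $\cA_i=\{k\}$. In that case $e_{ik}=\epsilon_i$, and $\eta_{ik}(\theta)\ge0.99$ by \eqref{inactive}. Moreover, $|O\cup I_k|\le C\delta^2\omega_k^*n$. Lemma \ref{lem:conc}(d) therefore gives $P_n\eta_k(\theta)\ge0.99(0.9-C\delta^2)\omega_k^*\ge w/2$.

Using Lemma \ref{lem:conc}(a) to remove $O\cup I_k$, we also get
\[
P_n\eta_k(\theta)(u_0e_k+X^Tu_k')^2\ge0.99(0.9-CL^2\delta^2)\,\omega_k^*(u_0^2+u_k'^T\Sigma u_k')-CL^2\ell^2\|u_k'\|_1^2 .
\]
Sum over $k$, and use \eqref{elementary} and \eqref{smallL}, to obtain \eqref{farQ}.
\end{proof}

\section{Proof of Lemma \ref{lem:step}}
Let $\zeta=D\wedge R_0$. The lower bound in \eqref{window} reads $\mu\ge C_1D/\zeta$, so \eqref{window} implies $r_n\le\zeta$ and Lemma \ref{lem:E} applies. Write $G=G_\theta$ and $Q=Q_\theta(V)$. Let $\chi=1-\gamma$ for small $D$, and $\chi=0$ for large $D$. For $C_1$ large and $c_1$ small, Lemmas \ref{lem:conc}(b) and \ref{lem:E} give
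\begin{equation}\label{Gbound}
|G(h')|\le(\chi+2\iota)D\|h'\|+\tfrac\mu2J(U')+\iota D^2|b'|\,1\{D\text{ is large}\}.
\end{equation}

Let $\cS$ be the set of nonzero rows of $B^*$, and let $V_\cS$ be $V$ with the other rows set to zero. The first-order condition for $B^+=B^*+V$ gives
\[
Q-G(V)\le\mu\{J(B^*)-J(B^+)\}\le\mu\{2J(V_\cS)-J(V)\}.
\]
By Cauchy--Schwarz, $J(V_\cS)\le\sqrt M\nu r_n\|V\|$. So, for $c_1$ small,
\begin{equation}\label{kkt}
Q\le G(V)+\iota D\|V\|-\mu J(V).
\end{equation}
Combining this with \eqref{Gbound},
\begin{equation}\label{basic}
Q+\tfrac\mu2J(V)\le(\chi+3\iota)D\|V\|\le D\|V\| .
\end{equation}
For $C_1\ge20$, this proves $J(V)\le\zeta\|V\|/10$. In particular, $N(V)\le1.1\|V\|$.

Since $\omega_k^+=P_n\eta_k(\theta)$ and $\sum_k\omega_k^*a_k^+=0$, the new proportions satisfy
\begin{equation}\label{weights}
\|a^+\|^2=\sum_k(\omega_k^+-\omega_k^*)a_k^+=G(a^+).
\end{equation}
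For the variance, put $G_0=G(0,0,1)=P_n\sum_k\eta_k(\theta)e_k^2-1$.

\emph{Small $D$.} Let $\tilde b=G_0/2$ if the variance is updated, and $\tilde b=0$ otherwise. In both cases $2\tilde b^2=G(0,0,\tilde b)$. Put $\tilde h=(a^+,V,\tilde b)$. By Lemma \ref{lem:E}(a), \eqref{kkt}, \eqref{weights} and \eqref{Gbound},
\[
(1-2\iota)\|\tilde h\|^2\le\|a^+\|^2+Q+2\tilde b^2\le G(\tilde h)+\iota D\|V\|-\mu J(V)\le(1-\gamma+3\iota)D\|\tilde h\| .
\]
Hence $\|\tilde h\|\le(1-\gamma+5\iota)D$.

If the variance is updated, then $(\sigma^+)^2=1+2\tilde b-2G(V)+Q$. By \eqref{Gbound} and \eqref{basic}, $Q\le D^2$ and $|G(V)|\le2D^2$. So $|b^+-\tilde b|\le CD^2\le Cc_0\gamma D$. With known variance, $b^+=\tilde b=0$. In both cases $\|h(\theta^+)\|\le(1-2\gamma/3)D$. As $D\le2c_0w^2$, it follows that $|a_k^+|\le1/2$, $\sigma^+\ge1/2$ and $\|V\|\le1\le2\sigma^+$.

\emph{Large $D$.} By \eqref{farQ} with $u_0=0$, $Q\ge\|V\|^2/2$. Then \eqref{basic} gives $\|V\|\le6\iota D$ and $\sqrt Q\le5\iota D$. By \eqref{weights} and \eqref{Gbound}, $\|a^+\|\le2\iota D$ and $|G_0|\le4\iota(D\vee D^2)$. If the variance is updated, the triangle inequality gives $|\sigma^+-\sqrt{1+G_0}|\le\sqrt Q$. Hence
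\[
|b^+|\le\big(|G_0|\wedge|G_0|^{1/2}\big)+\sqrt Q\le(2\sqrt\iota+5\iota)D\le0.07D .
\]
Thus $\|h(\theta^+)\|\le D/3\le(1-2\gamma/3)D$. Lemma \ref{lem:E}(b) gives $\omega_k^+\ge w/2$. Finally, if the variance is updated, \eqref{farQ} with $u_0=-1$ gives $(\sigma^+)^2\ge(1+\|V\|^2)/2$, which proves the remaining claims. \qed

\section{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor}}
Take $c_*=c_1/2$ and $C_*=8C_1$. Put
\[
D_\infty=A\nu r_n/(c_*\gamma),\qquad D_t=\kappa^tR+D_\infty,\qquad\mu_t=A\widehat\sigma^{(t)}+\tau\kappa^t .
\]
By (C3), $r_n\le D_\infty\le R_0$. Also $D_t\le2R_1$ and $D_{t+1}\ge\kappa D_t\ge D_t/3$. We work on the event of Lemma \ref{lem:step}, noting that $\exp(-nr_n^2)=e^{-sK}(ep/s)^{-s}$.

\emph{Case (i).} We show by induction that $\widehat\theta^{(t)}\in\cB(D_t)$. For $t=0$ this follows from (C4), because $J(U^{(0)})\le A\nu r_nR\le(D_0\wedge R_0)R$. If it holds at time $t$, then $1/2\le\widehat\sigma^{(t)}\le1+D_t$. Consequently
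\begin{gather*}
\mu_t\ge\tfrac14\{A+\kappa^t(A+\tau)\}\ge2C_1(1+\kappa^tR/R_0)\ge C_1(1\vee D_t/R_0),\\
\mu_t\nu r_n\le c_*\gamma\{D_\infty(1+D_t)+\kappa^tR\}\le c_1\gamma D_t .
\end{gather*}
So Lemma \ref{lem:step} applies with $D=D_t$. It gives $\|h(\widehat\theta^{(t+1)})\|\le\kappa D_t\le D_{t+1}$ and $J(V)\le(D_{t+1}\wedge R_0)\|V\|$, together with the lower bounds on the proportions and the variance. Hence $\widehat\theta^{(t+1)}\in\cB(D_{t+1})$.

\emph{Case (ii).} We run the same induction with $D_t'=D_t\wedge(8\widehat\sigma^{(t)}/\sqrt w)$ in place of $D_t$. Since $\widehat\sigma^{(t)}\ge1/2$, we have $D_t'\wedge R_0=D_t\wedge R_0$. The induction starts because $R\le D_0'$. The assumption on $A$ gives
\[
\mu_t=A\widehat\sigma^{(t)}\ge8C_1\widehat\sigma^{(t)}/(R_0\sqrt w)\ge C_1(1\vee D_t'/R_0).
\]
As before, $\mu_t\nu r_n\le c_1\gamma D_t$, and (C3) gives $\mu_t\nu r_n\le c_1\gamma\widehat\sigma^{(t)}$. So Lemma \ref{lem:step} applies with $D=D_t'$. Since $\|a^+\|^2\le1/w$, $\|V\|\le2\sigma^+$ and $\sigma^+\ge1/2$,
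\[
\|h(\theta^+)\|\le w^{-1/2}+2\sigma^++\sqrt2\,\sigma^+\le8\sigma^+/\sqrt w .
\]
Together with $\|h(\theta^+)\|\le D_{t+1}$ and the bound on $J(V)$, this gives $\widehat\theta^{(t+1)}\in\cB(D_{t+1}')$. The theorem follows. \qed

\medskip
For the corollary, we have $K\le1/w$ and may take $\nu=w^{-1/2}$. By Lemma \ref{lem:info}(b), $\gamma\ge\gamma_0>0$ for some $\gamma_0$ depending only on $(M,w,\Delta_0)$. By \eqref{radii}, $R_0$ and $R_1/\Delta$ are then bounded below in terms of the same quantities. Take $\kappa=1-2\gamma_0/3$, and take $A$ large enough for both tunings. Condition (C3) follows from $n\ge C's\log(ep/s)$. The left side of the asserted bound is at most a constant times $\|h(\widehat\theta^{(t)})\|$. \qed

\section{Proof of Theorem \ref{thm:low}}
\emph{Part (a).} Let $B^0$ have first row $(\Delta,2\Delta,\dots,K\Delta)$ and zeros elsewhere. Changing the other rows preserves the separation.

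Consider the matrices $E$ with $\|E\|_F\le1$, zero first row and at most $s-1$ nonzero rows. On a fixed support, a volume argument gives $2^{(s-1)K}\ge4$ of them at pairwise distance at least $1/2$. If $p\ge8s$, the sparse Varshamov--Gilbert bound gives $\exp\{cs\log(ep/s)\}$ of them, with one nonzero column, at pairwise distance at least $c$. If $p<8s$, then $\log(ep/s)\le CK$. So there is always a $c$-separated family whose log-cardinality is at least $cnr_n^2$.

To each $E$ in this family associate $\beta_k=\beta_k^0+\alpha r_nE_k/\sqrt{\omega_k^*}$, where $E_k$ is the $k$th column of $E$ and $\alpha\le1$ is a small constant. Then $\|B-B^0\|\le r_n$, and distinct $B,B'$ satisfy $\|B-B'\|\ge c\alpha r_n$. The Kullback--Leibler divergence between the two labeled samples is $n\|B-B'\|^2/2\le2\alpha^2nr_n^2$. For small $\alpha$, this is an arbitrarily small fraction of the log-cardinality. Fano's inequality (Tsybakov, 2009, Theorem 2.5) then shows that every estimator errs by at least $c\alpha r_n/2$, with probability at least $c$, at some member of the family. This proves (a).

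\emph{Part (b).} Let $s_1=\lfloor s/2\rfloor$. Since $s\ge C\log K$, the Varshamov--Gilbert bound gives $K$ vectors $\beta_k^0$ on the first $s_1$ coordinates, with norms at most $C\Delta$ and pairwise distances at least $\Delta$. Let the entries in the next $s_1$ rows of $B^*$ vary in $[-r/\sqrt{s_1},r/\sqrt{s_1}]$, and let the other rows equal those of $B^0$. All these matrices are admissible, and $\|\beta_k^*\|_2\le C\Delta$ because $r\le1\le\Delta$.

The Fisher information of one observation for $\beta_{kj}$ is $\mathcal I_{kj}=\E\{X_j^2(\eta_k^*e_k)^2\}$, where $X_j$ now denotes the $j$th coordinate of $X$. Let $\psi(y)=y^2\phi(y)$. The product of $\eta_k^*$ and the conditional density of $Y$ is $\phi(y-x_k)/K$, and $\sum_k\eta_k^*=1$. Therefore
\[
\sum_k\mathcal I_{kj}\le\frac1K\E\Big\{X_j^2\int\max_k\psi(y-x_k)\,dy\Big\}.
\]
For any $z>0$, the indices with $|x_k|\le z$ together contribute at most $C(1+z)$ to the integral, and each other index contributes at most $1$. By Cauchy--Schwarz, $\E[X_j^21\{|x_k|>z\}]\le Ce^{-cz^2/\Delta^2}$. Taking $z=C\Delta\sqrt{\log(eK/\Delta)}$ gives
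\[
\frac1K\sum_k\mathcal I_{kj}\le\frac{C\Delta\sqrt{\log(eK/\Delta)}}{K^2}=\frac{Cs}{nr^2}.
\]

Give the varying entries independent squared-cosine priors on their intervals. Each prior has Fisher information at most $Cs/r^2$. By the van Trees inequality (Gill and Levit, 1995), the Bayes mean squared error of any estimator of $\beta_{kj}$ is at least $(n\bar{\mathcal I}_{kj}+Cs/r^2)^{-1}$, where $\bar{\mathcal I}_{kj}$ is the prior mean of $\mathcal I_{kj}$. By Jensen's inequality, the average of these bounds over $k$ is at least $cr^2/s$. Summing over the $s_1$ rows gives $\mathcal R(r)\ge cr^2$. \qed

\end{document}
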